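\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\liet}{\mathfrak t}
\newcommand{\liep}{\mathfrak p}
\newcommand{\lieb}{\mathfrak b}
\newcommand{\lien}{\mathfrak n}
\newcommand{\lies}{\mathfrak s}
\newcommand{\cE}{\mathcal E}
\newcommand{\Msp}{\mathcal M_{sp}(G,\alpha)}
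\newcommand{\Wt}{\widetilde W}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}
\title[Very stable parahoric $G$-Higgs bundles]{Very stable parahoric $G$-Higgs bundles\\ with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the very stable $\C^\times$-fixed points with generically regular Higgs field in the moduli space of strongly parahoric $G$-Higgs bundles, for every complex semisimple group $G$ and every choice of weights. Gonz\'alez treated weights in the interior of the Weyl alcove, where the criterion is minimality in the Bruhat order. In general, such a fixed point determines a strictly dominant vector at each point of the curve, and we prove that it is very stable exactly when an explicit finite sum over affine roots vanishes at all these vectors. Bruhat minimality is always sufficient. It is necessary for all weights if and only if every simple factor of $G$ has type $A$, in which case we list the solutions. The proof deforms the upward flow to a space of opers and compares two Hilbert series.
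\end{abstract}

\maketitle

\section{Introduction}

Higgs bundles with parabolic structure along a finite subset $D$ of a smooth projective complex curve $C$ go back to Simpson \cite{Sim}, who matched them with filtered local systems on $C\smallsetminus D$. For a complex semisimple group $G$, the structure at $c\in D$ is governed by a weight $\alpha_c$ in the real Cartan subalgebra $\liet_\R$, which records the compact part of the monodromy \cite{BGM}. Weights in the interior of the standard alcove give full flags. To reach all conjugacy classes one must allow weights on the walls, and this leads to partial flags and to parahoric torsors \cite{BS,KSZ}. We allow all weights, and work with the moduli space $\Msp$ of \textbf{strongly parahoric} $G$-Higgs bundles.

The group $\C^\times$ acts on $\Msp$ by scaling the Higgs field. The \textbf{upward flow} of a stable fixed point $\cE$ is
$$W^+_\cE:=\Big\{(E',\varphi')\in\Msp:\lim_{\lambda\to0}(E',\lambda\varphi')=\cE\Big\}.$$
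Following Hausel and Hitchin \cite{HH}, we call $\cE$ \textbf{very stable} if it is the only nilpotent point of $W^+_\cE$, and \textbf{wobbly} otherwise. Very stable upward flows are the Lagrangians on which mirror symmetry is tested in \cite{HH}.

For zero Higgs field the notion is due to Drinfeld and Laumon \cite{Lau}; see \cite{PN,Roy} for parabolic versions. We are concerned with fixed points of \textbf{Borel type}, whose Higgs field is generically regular. Without punctures, the very stable ones were classified by Hausel and Hitchin for $\mathrm{GL}_n$, and by Gonz\'alez \cite{G25} for all $G$: the vanishing orders of the Higgs field must form a minuscule coweight at every point. Gonz\'alez \cite{G26} then settled the case of weights in the interior of the alcove, where an element of the extended affine Weyl group $\Wt$ attached to each puncture must be minimal in the Bruhat order. According to \cite{G26}, the parabolic problem for $\mathrm{GL}_n$ also appears in the thesis of Henke \cite{Hen}, which we have not consulted. Minets and \v Zivanovi\'c \cite{MZ} classified very stable points in Hilbert schemes of certain elliptic surfaces, some of which are moduli spaces of parabolic Higgs bundles.

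The purpose of this paper is to remove the hypothesis on the weights from the main theorem of \cite{G26}. Let $\liet_+\subseteq\liet_\R$ be the open dominant chamber, and put $\alpha_c=0$ for $c\notin D$. A fixed point of Borel type has a \textbf{position} $x_c\in\Wt\alpha_c\cap\liet_+$ at each $c\in C$ (Definition \ref{position}). The positions generalise the twisted multiplicity divisor of \cite{G26}. For $x\in\liet_+$, let $\Delta_x^+\subseteq\Delta^+$ be the set of positive roots taking integer values on $x$. We define the \textbf{harmonic length} and the \textbf{defect} of $x$ by
\begin{align}
\delta(x)&:=\sum_{\beta\in\Delta^+}\ \sum_{0<k\le\beta(x)}\frac1k+\sum_{\gamma\in\Delta_x^+}\frac{\hgt\gamma}{\gamma(x)},\label{delta}\\
J(x)&:=\sum_{\beta\in\Delta^+}\ \sum_{0<k<\beta(x)}\frac1k\prod_{\gamma\in\Delta_x^+}\frac{\gamma(x-k\beta^\vee)}{\gamma(x)}.\label{defect}
\end{align}
Here and throughout, $k$ denotes an integer and $\hgt$ the height of a root.

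\begin{theorem*}[Theorem \ref{main}]
Let the weights $\alpha$ be arbitrary, and let $\cE\in\Msp$ be a stable fixed point of Borel type. The following are equivalent:
\begin{enumerate}
\item $\cE$ is very stable.
\item For every $c\in C$, the position $x_c$ minimises $\delta$ on $\Wt\alpha_c\cap\liet_+$.
\item For every $c\in C$, we have $J(x_c)=0$.
\end{enumerate}
\end{theorem*}

For a weight in the interior of the alcove the products in \eqref{defect} are empty, so $J(x)=0$ says that $x$ lies in the standard alcove. This is the criterion of \cite{G26}. On the walls, the terms of $J$ can vanish or cancel, and the answer changes. Call $x\in\liet_+$ \textbf{Bruhat minimal} if no element of $\liet_+$ is below it in the Bruhat order. The results of \cite{G25,G26} suggest that very stability should always mean Bruhat minimality of the positions. We determine when this is so.

\begin{theorem*}[Theorems \ref{typeA} and \ref{othertypes}]
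A stable fixed point of Borel type with Bruhat minimal positions is very stable. If all simple factors of $G$ have type $A$, the converse holds for all weights. For any other $G$, it fails for some weights on every curve of genus at least two.
\end{theorem*}

In type $A$ we also list the very stable positions. In every type there are finitely many for each weight (Remark \ref{finite}). We do not treat fixed points which are not of Borel type. For these, very stability is in general not a local condition, as the case of zero Higgs field shows.

As in \cite{HH,G25,G26}, Hecke transformations turn the problem into one about the regular nilpotent element and an affine flag variety. Those papers prove wobbliness by exhibiting curves, whereas we detect it numerically. We deform the local model of the upward flow to a space of opers, which for integral $x$ are the opers without monodromy studied by Frenkel and Gaitsgory \cite{FG}. After deformation the Hitchin map becomes an embedding. On the total space of the family it is therefore birational onto its image, and its finiteness can be read from two Hilbert series. This is in the spirit of Rees's multiplicity criterion for integral dependence \cite{Rees} and of its analogue for test configurations \cite{BHJ}. A related criterion, \cite[Theorem A]{MZ}, compares the virtual multiplicity with the degree of the Hitchin map on the upward flow. The deformation spares us from having to know that degree. The sum \eqref{defect} resembles Jantzen's sum formula \cite[II.8.19]{Jan}, although we use no representation theory.

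Section \ref{sechiggs} describes the fixed points of Borel type and their upward flows. Section \ref{seclocal} reduces very stability to a local condition and characterises it by the harmonic length. Section \ref{sectheorem} proves that $J=\delta-\min\delta$ and completes the classification. Section \ref{secbruhat} compares the result with the Bruhat order.

\section{Moduli space of strongly parahoric \texorpdfstring{$G$}{G}-Higgs bundles}\label{sechiggs}

\subsection{Lie theory preliminaries and notation}
Let $G$ be connected and semisimple, with a maximal torus and a Borel subgroup $T\subseteq B$. Let $N$ and $N^-$ be the unipotent radicals of $B$ and of the opposite Borel subgroup $B^-$. Lie algebras are denoted by gothic letters. We write $\Delta$ for the roots, $X_\beta$ for root vectors, $\beta_1,\dots,\beta_r$ for the simple roots and $\omega_1^\vee,\dots,\omega_r^\vee$ for the fundamental coweights. The latter span the coweight lattice $\Lambda\subseteq\liet_\R$, and their sum is $\rho^\vee$.

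The Weyl group $W$, the affine Weyl group $W_{\mathrm{aff}}$ and $\Wt=\Lambda\rtimes W$ act on $\liet_\R$, which we equip with a $W$-invariant Euclidean norm. A vector $x\in\liet_\R$ is \textbf{singular} if some root vanishes on it, and \textbf{regular} otherwise. Its dominant $W$-conjugate is denoted by $x^+$. We put $\Delta_x:=\{\gamma\in\Delta:\gamma(x)\in\Z\}$.

The \textbf{Bruhat order} on $\liet_\R$ is generated by the relations $sx<x$, where $s$ is the reflection in an affine root hyperplane which strictly separates $x$ from the open standard alcove. On each $W_{\mathrm{aff}}$-orbit it is the usual order of a parabolic quotient.

\begin{lemma}\label{bruhat}
\begin{enumerate}
\item If $y\le x$, then $y$ lies in $W_{\mathrm{aff}}x$ and in the convex hull of $Wx$. In particular, a shortest element of $\Wt x\cap\liet_+$ is Bruhat minimal.
\item If $\beta\in\Delta$ and $0<k<\beta(x)$, then $(x-k\beta^\vee)^+<x^+$.
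\end{enumerate}
\end{lemma}
\begin{proof}
A separating hyperplane has the form $\{\beta=k\}$ with $\beta\in\Delta$ and $0\le k<\beta(x)$. Its reflection sends $x$ to $s_\beta(x-k\beta^\vee)$, which lies on the segment from $x$ to $s_\beta x$. This gives (1). In (2) we may take $x$ dominant. Then $\{\beta=k\}$ is separating, and $y^+\le y$ holds for every $y$.
\end{proof}

Let $K=\C((z))$. For $x\in\liet_\R$, let $G_x\subseteq G(K)$ be the parahoric subgroup of $x$. Its Lie algebra and that of its pro-unipotent radical are
$$\liep_x=\liet[[z]]\oplus\prod_{\beta(x)+k\ge0}\C z^kX_\beta,\qquad \liep_x^+=z\liet[[z]]\oplus\prod_{\beta(x)+k>0}\C z^kX_\beta.$$
We let $z^\mu$ act on $\liet_\R$ as the translation by $-\mu$, so that $\Ad_w\liep_x^+=\liep_{wx}^+$ for $w\in\Wt$.

Let $\Fl_x=G(K)/G_x$ be the affine flag variety, with base point $o$. We use two standard decompositions \cite{BT,PR}. First, every point of $\Fl_x$ has the form $nwo$ with $n\in N^-(K)$ and $w\in N_G(T)(K)$. Hence, if the cocharacter $\xi$ is a positive multiple of $\rho^\vee$, its fixed points are the $wo$, and
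\begin{equation}\label{iwasawa}
N^-(K)wo=\{p\in\Fl_x:\lim_{t\to0}\xi(t)^{-1}p=wo\}.
\end{equation}
Second, each orbit of the standard Iwahori subgroup $\mathcal I$ contains one such fixed point. The closure of $\mathcal Io$ is a projective variety, and is the union of the orbits $\mathcal Iwo$ with $w\in W_{\mathrm{aff}}$ and $wx\le x$.

Put $e=\sum_jX_{\beta_j}$, and let $\lies$ be a complement to $[e,\lien^-]$ in $\lieb^-$ which is stable under $\rho^\vee$. It has a basis of eigenvectors with eigenvalues $1-d_1,\dots,1-d_r$, where the $d_i$ are the degrees of $W$. By Kostant \cite{Ko63,Ko78}, all elements of $e+\lieb^-$ are regular, and the natural maps
\begin{equation}\label{kostant}
N^-\times(e+\lies)\to e+\lieb^-,\qquad e+\lies\to\Spec\C[\lieg]^G
\end{equation}
are isomorphisms. Let $\chi:\lieg\to\lies$ be the invariant map with $\chi(e+a)=a$. Its coordinates are homogeneous of degrees $d_i$.

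Finally, we use Steinberg's theorem \cite{Ste} that torsors under connected linear algebraic groups are trivial over $K$ and over the function field $F:=\C(C)$.

\subsection{Parahoric Higgs bundles and their moduli spaces}
Fix weights $\alpha_c\in\liet_\R$ for $c\in C$, with $\alpha_c=0$ outside $D$. Let $K_c\simeq\C((z))$ be the completion of $F$ at $c$. The groups $G_{\alpha_c}$ define a Bruhat--Tits group scheme $\mathcal G_\alpha$ over $C$.

\begin{definition}
A \textbf{strongly parahoric $G$-Higgs bundle} is a $\mathcal G_\alpha$-torsor $E$ with a meromorphic Higgs field $\varphi$ which, in a trivialisation of $E$ over the formal disc at any $c\in C$, lies in $\liep^+_{\alpha_c}\,dz/z$.
\end{definition}

These are the objects of \cite{BKV}. For weights in the interior of the alcove they are the strongly parabolic Higgs bundles of \cite{G26}. Stability and the moduli space are taken from \cite{KSZ}, and $\Msp$ is the strongly parahoric locus there. The classification uses only the following standard properties. Stability is open in families and invariant under scaling, and the stable objects form a separated Deligne--Mumford stack whose coarse space is open in $\Msp$.

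Trivialising $E$ at the generic point and applying Beauville--Laszlo gluing gives a \textbf{presentation} $(\varphi,(g_c)_{c\in C})$ of any object. Here $\varphi\in\lieg\otimes\Omega_F$, the cosets $g_c\in G(K_c)/G_{\alpha_c}$ are almost all trivial, and
\begin{equation}\label{presentation}
\Ad_{g_c^{-1}}\varphi\in\liep_{\alpha_c}^+\,dz/z\qquad\text{for all }c\in C.
\end{equation}
Isomorphisms are the elements of $G(F)$ carrying one presentation to another. Changing a single $g_c$ is a Hecke transformation at $c$.

\subsection{Fixed points of Borel type and their upward flows}
From now on $\cE=(E,\varphi)$ is a stable fixed point of Borel type.

\begin{lemma}\label{normalform}
There is a presentation of $\cE$ with $\varphi=\sum_j\varphi_jX_{\beta_j}$, where $0\ne\varphi_j\in\Omega_F$, and with each $g_c$ represented in $N_G(T)(K_c)$. It is unique up to $T(F)$.
\end{lemma}
\begin{proof}
The stabiliser in $\Aut(E)$ of the line $\C\varphi$ maps onto $\C^\times$ with finite kernel. Its identity component is therefore the image of a cocharacter $\xi$, with $\Ad_{\xi(t)}\varphi=t^m\varphi$ and $m>0$. Choose a generic trivialisation in which $\xi$ is a dominant cocharacter of $T$. Then $\varphi$ is a regular element of $\lien\otimes\Omega_F$, so all its simple components are non-zero. Thus $\xi=m\rho^\vee$, and $\varphi$ has no other components. The cosets $g_c$ are fixed by $\xi$, so they have the stated form. In any presentation of this form, $\rho^\vee$ generates the identity component above. Hence two of them differ by an element centralising $\rho^\vee$.
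\end{proof}

\begin{definition}\label{position}
The \textbf{position} of $\cE$ at $c\in C$ is
$$x_c:=g_c\alpha_c+\sum_{j=1}^r(1+\ord_c\varphi_j)\,\omega_j^\vee\in\Wt\alpha_c.$$
\end{definition}

This is unchanged by $T(F)$. Let $\tau_c$ be the $K_c$-point of the adjoint torus with $\varphi=\Ad_{\tau_c}(e)\,dz/z$. Then
\begin{equation}\label{tau}
\Ad_{\tau_c^{-1}g_c}\liep_{\alpha_c}^+=\liep_{x_c}^+.
\end{equation}
So \eqref{presentation} says that $e\in\liep_{x_c}^+$, that is, $x_c\in\liet_+$. For almost all $c$ we have $x_c=\rho^\vee$. In the notation of \cite{G26}, $x_c=w_c(\alpha_c)$ for $c\in D$ and $x_c=\rho^\vee+\mu_c$ for $c\notin D$.

The next statement is a form of the Rees construction; compare \cite[Proposition 3.4]{HH}, \cite{Hei} and \cite{Roth}.

\begin{proposition}\label{upward}
Let $(\varphi,(g_c))$ be as in Lemma \ref{normalform}. Then $W_\cE^+$ consists of the strongly parahoric Higgs bundles which have a presentation $(\varphi+b,(n_cg_c))$ with $b\in\lieb^-\otimes\Omega_F$ and $n_c\in N^-(K_c)$.
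\end{proposition}
\begin{proof}
Let $\xi=m\rho^\vee$ be a cocharacter of $T$ with $m>0$. If $(\varphi',(g_c'))$ presents $(E',\varphi')$, then $(E',t^m\varphi')$ is presented by
\begin{equation}\label{rees}
\big(t^m\Ad_{\xi(t)^{-1}}\varphi',\ (\xi(t)^{-1}g_c')\big).
\end{equation}
By \eqref{iwasawa}, this tends to $(\varphi,(g_c))$ as $t\to0$ exactly when the presentation has the stated form. In that case we obtain a family over $\mathbb A^1$ with central fibre $\cE$. By openness of stability, $(E',\varphi')$ is stable and lies in $W^+_\cE$.

Conversely, let $(E',\varphi')\in W_\cE^+$. The stable stack is proper over its coarse space, so for some $m>0$ the family $(E',t^m\varphi')$ extends over $t=0$ with fibre $\cE$. Its $\C^\times$-equivariant structure extends too, since the stack has finite diagonal. The action on the central fibre scales $\varphi$ with weight $-m$, so it is given by $\xi^{-1}$ with $\xi=m\rho^\vee$.

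Let $U\subseteq C\smallsetminus D$ be an affine open set over which our generic trivialisation of $E$ is defined. Over $U\times\mathbb A^1$ the underlying bundle of the family is equivariantly isomorphic to $E|_U\times\mathbb A^1$, by an isomorphism which is the identity at $t=0$. Indeed, the scheme of isomorphisms is smooth and affine, so the identity lifts equivariantly modulo every power of $t$, and the limit is polynomial in $t$ by homogeneity. In this trivialisation the family has the form \eqref{rees}, with limit $(\varphi,(g_c))$.
\end{proof}

\section{Affine flag varieties and opers}\label{seclocal}

\subsection{Reduction to a local problem}
For $x\in\liet_+$ define
$$Y_x:=\{no\in\Fl_x:\ n\in N^-(K),\ \Ad_{n^{-1}}e\in\liep_x^+\}.$$
It contains the base point $o$.

\begin{proposition}\label{localglobal}
The fixed point $\cE$ is very stable if and only if $Y_{x_c}=\{o\}$ for every $c\in C$.
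\end{proposition}
\begin{proof}
Up to the adjoint torus over $F$, the field $\varphi$ is $e$ times a differential. By \eqref{kostant}, every nilpotent element of $\varphi+\lieb^-\otimes\Omega_F$ is then $N^-(F)$-conjugate to $\varphi$. Thus, by Proposition \ref{upward}, the nilpotent points of $W^+_\cE$ are those with a presentation $(\varphi,(n_cg_c))$. By \eqref{tau}, condition \eqref{presentation} for such data says that $\tau_c^{-1}n_c\tau_co\in Y_{x_c}$, and this point is $o$ exactly when the cosets $n_cg_c$ and $g_c$ agree.

It remains to see that if $(\varphi,(n_cg_c))$ is isomorphic to $\cE$, then $n_cg_c=g_c$ for all $c$. An isomorphism centralises $\varphi$, so it lies in $Z(G)N(F)$. Hence $n_cg_c\in N(K_c)g_c\cap N^-(K_c)g_c$, and both limits of its $\xi$-orbit equal $g_c$. A non-constant $\C^\times$-orbit in a Schubert variety has distinct limits, so $n_cg_c=g_c$.
\end{proof}

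Let $N_1^-$ be the kernel of $N^-[[z]]\to N^-$.

\begin{lemma}\label{integral}
Let $y\in\liet_\R$, $n\in N^-(K)$ and $a\in\lies\otimes K$ satisfy $\Ad_{n^{-1}}(e+a)\in\liep_y^+$. Then $y\in\liet_+$, $n\in N_1^-$ and $a\in z\lies[[z]]$.
\end{lemma}
\begin{proof}
Write the given element as $e+b$ with $b\in\lieb^-\otimes K$. Then $e\in\liep_y^+$, so $y\in\liet_+$, and hence $b\in z\lieb^-[[z]]$. Now apply the inverse of the first map in \eqref{kostant} over $\C[[z]]$.
\end{proof}

For $x\in\liet_+$ we have $B[[z]]\subseteq G_x$, so $U_x:=N_1^-o$ is the Iwahori orbit of $o$. It is an affine space, whose points are uniquely written as $n(u)o$ with
$$n(u)=\prod_{\beta\in\Delta^+,\ 0<k<\beta(x)}\exp(u_{\beta,k}z^kX_{-\beta}),$$
the factors being ordered by height. By Lemma \ref{integral}, $Y_x$ is a closed subset of $U_x$.

\begin{lemma}\label{minimal}
If $x\in\liet_+$ is Bruhat minimal, then $Y_x=\{o\}$.
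\end{lemma}
\begin{proof}
Let $o\neq p\in Y_x$ and $\xi=2\rho^\vee$. As $t\to\infty$, the point $\xi(t)^{-1}p\in Y_x$ tends to a fixed point $wo\in\overline{U_x}\smallsetminus U_x$, so $wx<x$. The condition $\Ad_{g^{-1}}e\in\liep_x^+$ is closed on $\Fl_x$. Therefore $e\in\liep_{wx}^+$, that is, $wx\in\liet_+$.
\end{proof}

\subsection{Deformation to opers}
Fix $x\in\liet_+$ and an integer $l\ge\max_\beta\beta(x)$. Let $S_l=\bigoplus_{k=1}^lz^k\lies$, with coordinates $a_{i,k}$ in the chosen basis of $\lies$. The loop group acts on $\C z\partial_z\ltimes(\lieg\otimes K)$ by gauge transformations, which we still denote by $\Ad$. The element $\nabla_x:=z\partial_z+x$ satisfies
$$[\nabla_x,z^kX_\beta]=(k+\beta(x))z^kX_\beta.$$
Hence $[\nabla_x,\liep_x]\subseteq\liep_x^+$, and $G_x$ preserves $\kappa\nabla_x+\liep_x^+$ for every $\kappa\in\C$. Let $Z_x\subseteq\C\times U_x\times S_l$ be the closed subscheme of triples $(\kappa,go,a)$ such that
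\begin{equation}\label{oper}
\Ad_{g^{-1}}(\kappa\nabla_x+e+a)\in\kappa\nabla_x+\liep_x^+.
\end{equation}
Its fibre over $\kappa=0$ is a local model of the upward flow, on which $a$ is the Hitchin map. Its fibre over $(\kappa,a)=(0,0)$ is $Y_x$.

For $g=n(u)$, the left side of \eqref{oper} lies in $\kappa\nabla_x+e+z\lieb^-[[z]]$. So $Z_x$ is cut out by the coefficients $f_{\beta,k}$ of $z^kX_{-\beta}$, for $\beta\in\Delta^+$ and $0<k\le\beta(x)$. We introduce the bigrading
$$\deg\kappa=(1,0),\qquad\deg u_{\beta,k}=(\hgt\beta,k),\qquad\deg a_{i,k}=(d_i,k).$$
The first degree comes from the action $t\Ad_{\rho^\vee(t)^{-1}}$ and the second from loop rotation. The equation $f_{\beta,k}$ is homogeneous of degree $(\hgt\beta+1,k)$.

Let $R=\C[Z_x]$, and let $R'\subseteq R$ be the subalgebra generated by $\kappa$ and the $a_{i,k}$. Put
$$M=R/\kappa R,\qquad M'=R'/\kappa R',\qquad d=rl-|\Delta_x^+|.$$
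We write $H_L(s,q)$ for the Hilbert series of a bigraded vector space $L$.

\begin{lemma}\label{rings}
\begin{enumerate}
\item $R$ is a polynomial ring in $\kappa$ and $d$ homogeneous generators of positive second degree. Moreover,
$$H_M(s,q)=\prod_{i=1}^r\prod_{k=1}^l\frac1{1-s^{d_i}q^k}\cdot\prod_{\beta\in\Delta^+}\frac{\prod_{0<k\le\beta(x)}(1-s^{\hgt\beta+1}q^k)}{\prod_{0<k<\beta(x)}(1-s^{\hgt\beta}q^k)}.$$
\item $R[\kappa^{-1}]=R'[\kappa^{-1}]$.
\item $R$ is finite over $R'$ if and only if $Y_x=\{o\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $u=\sum u_{\beta,k}z^kX_{-\beta}$. Up to terms at least quadratic in $(u,a)$, the $f_{\beta,k}$ are the coordinates of
\begin{equation}\label{linear}
[\kappa\nabla_x+e,u]+a\quad\text{in}\quad z\lieb^-[[z]]\big/(z\lieb^-[[z]]\cap\liep_x^+).
\end{equation}
For $\kappa=0$ this linear map is onto, because $\lieb^-=[e,\lien^-]\oplus\lies$ and $[e,\liep_x]\subseteq\liep_x^+$. Thus $\kappa$ and the $f_{\beta,k}$ have independent differentials at the origin. Since the total grading is positive, they are part of a homogeneous coordinate system on $\C\times U_x\times S_l$. This proves (1).

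Let $0<k<\beta(x)$. By \eqref{linear} and homogeneity, the equation $f_{\beta,k}=0$ expresses $(k-\beta(x))\kappa u_{\beta,k}$ in terms of $\kappa$, the $a_{i,k}$, the $u_{\beta',k}$ with $\hgt\beta'>\hgt\beta$, and variables of second degree less than $k$. Induction on $k$, and then descending induction on the height, give $u_{\beta,k}\in R'[\kappa^{-1}]$. This proves (2). Part (3) follows from the Nullstellensatz and the graded Nakayama lemma.
\end{proof}

Next we show that the support of $M'$ depends only on the orbit $\Wt x$. The coordinates of $\chi$ are sums of non-constant monomials of $T$-weight zero, so $\chi(\liep_x^+)\subseteq z\lies[[z]]$. Let $\chi_l:\liep_x^+\to S_l$ be the truncation of $\chi$, a polynomial map in finitely many coefficients, and put
$$A:=\overline{\chi_l(\liep_x^+)}\subseteq S_l.$$
This variety is irreducible, its ideal is bigraded, and it depends only on $\Wt x$ and $l$. The dimension count below is a local counterpart of the one for the parahoric Hitchin image in \cite{BKV}.

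\begin{lemma}\label{support}
For $l$ large enough, $\dim A=d$ and the support of $M'$ in $S_l$ is $A$.
\end{lemma}
\begin{proof}
We first show that $\dim A\le d$. For each $y\in\Wt x\cap\liet_+$, choose $l_y\ge\max_\beta\beta(y)$, and let $A_y\subseteq S_{l_y}$ be the closure of the image of $Z_y\cap\{\kappa=0\}$. By Lemma \ref{rings}(1), it has codimension at least $|\Delta_y^+|=|\Delta_x^+|$.

Let $X\in\liep_x^+$ be regular semisimple over $K$. Its centraliser is a torus, so Steinberg's theorem gives $g\in G(K)$ with $X=\Ad_{g^{-1}}(e+\chi(X))$. Write $go=nwo$ with $n\in N^-(K)$, and put $y=wx$. Then $\Ad_{n^{-1}}(e+\chi(X))\in\liep_y^+$, so $y\in\liet_+$ and $n\in N_1^-$ by Lemma \ref{integral}. Since $z^{l_y+1}\lieb^-[[z]]\subseteq\liep_y^+$, we conclude that $\chi_{l_y}(X)\in A_y$.

Thus $\liep_x^+$ is covered by the countably many closed sets $\chi_{l_y}^{-1}(A_y)$, together with the proper closed set where the discriminant vanishes identically. Countably many non-zero polynomials in the coefficients of $X$ can be made simultaneously non-zero: choose those coefficients algebraically independent over a countable field of definition. Hence $\chi_{l_y}(\liep_x^+)\subseteq A_y$ for a single $y$, and $\dim A\le d$ for all $l\ge l_y$.

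Now $\Spec R'$ is the closure of the image of $Z_x$ in $\C\times S_l$. Condition \eqref{oper} is closed on $\C\times\overline{U_x}\times S_l$, and $\overline{U_x}$ is projective. So for every point $(0,a)\in\Spec R'$ there is $g\in G(K)$ with $\Ad_{g^{-1}}(e+a)\in\liep_x^+$, which gives $a\in A$. By Lemma \ref{rings}(2), $R'$ is a graded domain of dimension $d+1$, so $\dim M'=d$. The lemma follows because $A$ is irreducible.
\end{proof}

\subsection{Hilbert series and the harmonic length}

\begin{theorem}\label{local}
Let $x\in\liet_+$. The function $\delta$ has a minimum on $\Wt x\cap\liet_+$, and $Y_x=\{o\}$ if and only if this minimum is attained at $x$.
\end{theorem}
\begin{proof}
Take $l$ as in Lemma \ref{support}. Let $c_k$ be the dimension of the part of $R/R'$ of second degree $k$. It is finite, since by Lemma \ref{rings} that part is a finitely generated torsion $\C[\kappa]$-module. We study the non-negative number
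$$\sigma:=\lim_{\epsilon\to0^+}\epsilon^{d+1}\sum_{k\ge0}c_k\exp(-\epsilon k).$$

\emph{Step 1: computation of $\sigma$.} Let $L$ be a finitely generated bigraded module of dimension at most $d$, over a polynomial ring whose generators have non-negative first degree and positive second degree. Then $H_L$ is a Laurent polynomial divided by factors $1-s^jq^k$ with $k>0$. So near $(\epsilon,t)=(0,0)$ the function
$$\epsilon^dH_L(\exp(-\epsilon t),\exp(-\epsilon))$$
is meromorphic, with poles at most along $\epsilon=0$. For rational $t\ge0$ we are looking at the Hilbert series for a single positive grading, whose pole has order $\dim L$. The function is therefore holomorphic near $(0,0)$. Let $v_L(t)$ be its value at $\epsilon=0$.

The function $v_L$ is additive in $L$, is unchanged by shifts of degree, and vanishes if $\dim L<d$. If $\dim L=d$, then $v_L(0)>0$. Filtering $M'$ by shifted bigraded domains and using Lemma \ref{support}, we see that $v_{M'}$ is a positive integer multiple of $v_{\C[A]}$. By Lemma \ref{rings}(1),
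$$v_M(t)=\prod_{i=1}^r\prod_{k=1}^l\frac1{k+td_i}\cdot\prod_{\beta\in\Delta^+}\frac{\prod_{0<k\le\beta(x)}(k+t(\hgt\beta+1))}{\prod_{0<k<\beta(x)}(k+t\hgt\beta)}.$$
Its logarithmic derivative at $t=0$ is $\delta(x)-\sum_{i,k}d_i/k$. Define $\delta_A$ by requiring the logarithmic derivative of $v_{\C[A]}$ at $0$ to be $\delta_A-\sum_{i,k}d_i/k$. It depends only on $\Wt x$ and $l$.

As $\kappa$ is not a zero divisor, $H_M-H_{M'}=(1-s)H_{R/R'}$. Hence
$$H_M(1,q)=H_{M'}(1,q),\qquad \partial_s(H_{M'}-H_M)(1,q)=\sum_kc_kq^k.$$
The first identity gives $v_M(0)=v_{M'}(0)$. Since $\partial_t=-\epsilon\partial_s$ at $t=0$, the second shows that the limit $\sigma$ exists and that
\begin{equation}\label{sigma}
\sigma=\frac{d}{dt}\Big|_{t=0}(v_M-v_{M'})=v_M(0)\,\big(\delta(x)-\delta_A\big).
\end{equation}

\emph{Step 2: $\sigma=0$ if and only if $R$ is finite over $R'$.} If $R$ is finite over $R'$, then $R/R'$ is killed by a power of $\kappa$, so it has a finite filtration by finite $M'$-modules. Thus $\sum c_k\exp(-\epsilon k)=O(\epsilon^{-d})$ and $\sigma=0$.

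Otherwise, some $f\in R$ is not integral over $R'$. The two rings have the same fraction field, so $f$ has a pole along a prime divisor $P$ of the normalisation of $\Spec R'$. Embed that normalisation as an open subset of a normal projective variety. On it, choose an effective divisor $P_\infty$ bounding the poles of the $d+1$ polynomial generators of $R$, and let $b$ be its degree in a projective embedding.

Let $V_n\subseteq R$ be the space of polynomials of ordinary degree at most $n$ in these generators. For $0\ne h\in V_n$, the divisor $\operatorname{div}(h)+nP_\infty$ is effective of degree $nb$, so $\ord_Ph\le nb$. Then $f^{nb+1}h$ has a pole along $P$ and does not lie in $R'$. Consequently $f^{nb+1}V_n$ injects into $R/R'$. For $n\ge1$ it involves only second degrees at most $b'n$, for a constant $b'$. Therefore
$$\sum_{k\le b'n}c_k\ge\dim V_n\ge\frac{n^{d+1}}{(d+1)!}.$$
Taking $\epsilon=1/n$ gives $\sigma\ge\exp(-b')/(d+1)!>0$.

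\emph{Step 3: conclusion.} By \eqref{sigma}, Step 2 and Lemma \ref{rings}(3), we have $\delta(x)\ge\delta_A$, with equality if and only if $Y_x=\{o\}$. Let $x_0$ be a shortest element of $\Wt x\cap\liet_+$, and take $l$ large enough for both $x$ and $x_0$. Lemmas \ref{bruhat} and \ref{minimal} give $Y_{x_0}=\{o\}$, so $\delta_A=\delta(x_0)$. Thus $\delta(x)\ge\delta(x_0)$ throughout $\Wt x_0\cap\liet_+$, with equality exactly when $Y_x=\{o\}$.
\end{proof}

\section{Classification of very stable points of Borel type}\label{sectheorem}

\subsection{The defect}
The next identity removes the need to know the minimum in Theorem \ref{local}.

\begin{proposition}\label{identity}
For $x\in\liet_+$ we have $J(x)=\delta(x)-\min\{\delta(y):y\in\Wt x\cap\liet_+\}$.
\end{proposition}
\begin{proof}
Let $x_0$ be a shortest element of $\Wt x\cap\liet_+$. We have seen that it minimises $\delta$. By Lemma \ref{bruhat}, $x_0-k\beta^\vee$ is singular whenever $0<k<\beta(x_0)$, and a root vanishing on it lies in $\Delta_{x_0}$. So $J(x_0)=0$, and it suffices to prove that $\delta-J$ is constant on $\Wt x\cap\liet_+$.

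The elements of this set are the $y^+$ with $y\in x+\Lambda$ regular. Let $\pi=\prod_{\gamma\in\Delta_x^+}\gamma$. For $\beta\in\Delta$ consider the polynomial in $y$ and $k$
$$\psi_\beta(y,k)=\frac{\pi(y)-\pi(y-k\beta^\vee)}k,$$
of total degree less than $\deg\pi$. Its value at $k=0$ is the derivative of $\pi$ along $\beta^\vee$. If $\beta\in\Delta_x$, then $\pi\circ s_\beta=-\pi$, so $\psi_\beta(y,\beta(y))=2\pi(y)/\beta(y)$. Now write \eqref{delta} and \eqref{defect} for the positive system $\{\beta:\beta(y)>0\}$, in which the height of $\gamma$ is $\frac12\sum_{\beta(y)>0}\gamma(\beta^\vee)$. We obtain
\begin{equation}\label{trapezoid}
\pi(y)\,(\delta-J)(y^+)=\sum_{\beta(y)>0}\ \sideset{}{'}\sum_{0\le k\le\beta(y)}\psi_\beta(y,k),
\end{equation}
where the prime means that terms with $k=0$ or $k=\beta(y)$ have weight $\frac12$.

Let $\Psi_\beta(y,k)$ be the polynomial, of degree at most $\deg\pi$, determined by
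$$\Psi_\beta(y,k)-\Psi_\beta(y,k-1)=\psi_\beta(y,k),\qquad\Psi_\beta(y,0)=\tfrac12\psi_\beta(y,0).$$
The inner sum in \eqref{trapezoid} equals
$$\Phi_\beta(y):=\tfrac12\Psi_\beta\big(y,\lfloor\beta(y)\rfloor\big)+\tfrac12\Psi_\beta\big(y,\lceil\beta(y)\rceil-1\big).$$
From $\psi_{-\beta}(y,k)=-\psi_\beta(y,-k)$ we get $\Psi_{-\beta}(y,k)=\Psi_\beta(y,-k-1)$, and hence $\Phi_{-\beta}=\Phi_\beta$. So \eqref{trapezoid} equals $\sum_{\beta\in\Delta^+}\Phi_\beta(y)$, whichever chamber contains $y$.

The fractional part of $\beta(y)$ is constant on $x+\Lambda$. This sum is therefore the restriction of a polynomial $\Phi$ of degree at most $\deg\pi$. For $\gamma\in\Delta_x$, the reflection $s_\gamma$ preserves the Zariski dense set of regular points of $x+\Lambda$, and changes the sign of the left side of \eqref{trapezoid}. Thus $\Phi\circ s_\gamma=-\Phi$, so $\pi$ divides $\Phi$. By degrees, the quotient is constant.
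\end{proof}

\subsection{Classification theorem}

\begin{theorem}\label{main}
Let the weights $\alpha$ be arbitrary, and let $\cE\in\Msp$ be a stable fixed point of Borel type with positions $x_c$. The following are equivalent:
\begin{enumerate}
\item $\cE$ is very stable.
\item For every $c\in C$, the position $x_c$ minimises $\delta$ on $\Wt\alpha_c\cap\liet_+$.
\item For every $c\in C$, we have $J(x_c)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{localglobal}, (1) holds if and only if every $Y_{x_c}$ is a point. This is equivalent to (2) by Theorem \ref{local}, and (2) is equivalent to (3) by Proposition \ref{identity}.
\end{proof}

\begin{example}
Let $\alpha_c$ be in the interior of the alcove, and write $x_c=w_c(\alpha_c)$. Then $J(x_c)=\delta(x_c)$ counts the hyperplanes $\{\beta=k\}$ separating $x_c$ from the alcove, each with weight $1/k$. It vanishes exactly when $w_c$ has length zero, as in \cite{G26}.

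For $\alpha_c=0$, comparison with \cite{G25} shows that $J(\rho^\vee+\mu)=0$ exactly when the dominant coweight $\mu$ is minuscule or zero. For instance, if $\lieg=\mathfrak{sl}_2$ and $\beta_1(x)=n$, then $\delta(x)=1+\frac12+\dots+\frac1n+\frac1n$. This equals $2$ for $n=1,2$ and is larger afterwards.
\end{example}

\begin{remark}\label{finite}
If $J(x)=0$, then $\beta_j(x)\in(0,1]\cup\{2\}$ for all $j$. Otherwise there is $k$ with $k<\beta_j(x)<2k$. For $n=\exp(z^kX_{-\beta_j})$, the element $\Ad_{n^{-1}}e-e$ is a combination of $z^k\beta_j^\vee$ and $z^{2k}X_{-\beta_j}$, so $o\ne no\in Y_x$. Thus, for each weight, the very stable positions are found by evaluating \eqref{defect} at finitely many points.
\end{remark}

\begin{remark}\label{realise}
If $C$ has genus $g\ge2$, every $x\in\liet_+$ with $J(x)=0$ is a position of a very stable fixed point. Take one puncture, with weight $x-\rho^\vee$, and a meromorphic differential $\omega$ all of whose orders are even. Put $\varphi=e\,\omega$ and $g_c=z^{\ord_c(\omega)\rho^\vee}$. The positions are $x$ at the puncture and $\rho^\vee$ elsewhere.

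Stability is checked as in \cite{G26}. A regular nilpotent element lies in only one parabolic subalgebra of each type, so the reductions to be tested are those induced by the $T$-reduction. Their parabolic degrees are the values of non-trivial dominant characters on $\sum_cg_c\alpha_c=x-(2g-1)\rho^\vee$. These are negative by Remark \ref{finite}.
\end{remark}

\section{Comparison with the Bruhat order}\label{secbruhat}

\subsection{Groups of type \texorpdfstring{$A$}{A}}
The following lemma produces curves in $Y_x$ as limits of simpler ones. The idea of finding curves after deforming the cotangent bundle is borrowed from \cite{BMO}. For $\lambda\in\liet$, let $e_\lambda\in\lien$ be the sum of the simple root vectors of the centraliser of $\lambda$.

\begin{lemma}\label{deform}
Let $x\in\liet_+$, and let $\kappa\in\C$ and $\lambda\in\liet$ satisfy $\gamma(\lambda)=\kappa\gamma(x)$ for all $\gamma\in\Delta_x$. Put $\eta=\kappa z\partial_z+\lambda$. If
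$$\{go\in U_x:\Ad_{g^{-1}}(\eta+e_\lambda)\in\eta+\liep_x^+\}$$
contains a curve through $o$, then $Y_x\ne\{o\}$.
\end{lemma}
\begin{proof}
The hypothesis gives $[\eta,\liep_x]\subseteq\liep_x^+$, so the set is well defined. The elements $\lambda+e_\lambda$ and $\lambda+e$ of $\lieb$ are regular and have the same image in $\liet$, so they are $B$-conjugate. As $B$ preserves $U_x$ and fixes $o$, we may replace $e_\lambda$ by $e$. Now replace $\eta$ by $t\eta$. This gives a closed family of subsets of $U_x$ containing $o$, parametrised by $t\in\C$. Those with $t\ne0$ are isomorphic through $\rho^\vee(t)$, and the one with $t=0$ is $Y_x$. Upper semicontinuity of the dimension at $o$ finishes the proof.
\end{proof}

Let $\lieg=\mathfrak{sl}_n$. We identify $x\in\liet_+$ with the set $X\subseteq\R$ of its $n$ distinct entries, and index the matrix units $E_{pq}$ by $p,q\in X$. Thus $z^kE_{pq}\in\liep_x^+$, for $p\ne q$, if and only if $k+p-q>0$. Split $X=X_1\sqcup\dots\sqcup X_m$ into \textbf{classes} modulo $\Z$. A \textbf{hole} of $X_i$ is an element of $(X_i+\Z)\smallsetminus X_i$. A \textbf{move} is a triple $(p,q,k)$ with $p,q\in X$ and $0<k<p-q$, such that $p-k$ and $q+k$ are distinct holes. Moves correspond to the non-zero terms of \eqref{defect}.

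\begin{theorem}\label{typeA}
For $\lieg=\mathfrak{sl}_n$ and $x\in\liet_+$, the following are equivalent:
\begin{enumerate}
\item $J(x)=0$.
\item There are no moves.
\item The classes can be ordered so that the convex hull $I_i$ of $X_i\cup\dots\cup X_m$ contains no hole of $X_i$ for $i<m$, and at most one for $i=m$.
\item $x$ is Bruhat minimal.
\end{enumerate}
\end{theorem}
\begin{proof}
Recall that $J(x)=0$ is equivalent to $Y_x=\{o\}$. So (4) implies (1) by Lemma \ref{minimal}.

(1)$\Rightarrow$(2). Suppose that $(p,q,k)$ is a move with $p$ and $q$ in different classes. Take $\kappa=1$, and obtain $\lambda$ from $x$ by adding $p-q-k$ to the entries in the class of $q$ and subtracting a scalar to make the trace zero. Since $p-k$ and $q+k$ are holes, the entries of $\lambda$ indexed by $p$ and $q$ are simple eigenvalues, and their difference is $k$. Hence $z^kE_{qp}$ commutes with $\eta$ and with $e_\lambda$. Lemma \ref{deform} applies to the curve $\exp(tz^kE_{qp})o$, contradicting (1).

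If there is a move within a class $X_i$, then the convex hull of $X_i$ contains at least two holes of $X_i$. Call the lowest $q+1$ and the highest $p-1$, so that $p,q\in X_i$ and $p-q\ge3$. Take $\kappa=0$, and take $\lambda$ constant on each class, with distinct values. Then $\Theta=z^{p-q-1}E_{qp}$ commutes with $\lambda$. Let $q'\ge q+2$ be the successor of $q$ in $X_i$, and $p'\le p-2$ the predecessor of $p$. The elements
$$e_\lambda\Theta=z^{p-q-1}E_{q'p},\qquad\Theta e_\lambda=z^{p-q-1}E_{qp'},\qquad\Theta e_\lambda\Theta\in\C z^{2(p-q-1)}E_{qp}$$
show that $\Ad_{\exp(-t\Theta)}e_\lambda=e_\lambda+t[e_\lambda,\Theta]-t^2\Theta e_\lambda\Theta$ lies in $\liep_x^+$. Lemma \ref{deform} again contradicts (1).

(2)$\Rightarrow$(3). Each class has at most one hole in its own convex hull, since otherwise the lowest and highest give a move with $k=1$. Deleting a class preserves (2). It therefore suffices to show that, if $m\ge2$, some class has no hole in the convex hull $[q,p]$ of $X$.

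Suppose that $p\in X_i$ and $q\in X_j$ with $i\neq j$, and that both classes have holes in $[q,p]$. Let $u$ be the highest such hole of $X_i$ and $v$ the lowest of $X_j$. Then $k=\min(p-u,v-q)$ exceeds $v-u$, and $(u+k,v-k,k)$ is a move, which is impossible.

Suppose instead that $p,q\in X_i$, and that $X_i$ has a hole $u\in[q,p]$, necessarily unique. Take any $j\ne i$. There are no moves $(u+1,v,1)$ or $(v,u-1,1)$. So for $v\in X_j$ we have $v+1\in X_j$ if $v<u$, and $v-1\in X_j$ if $v>u$. It follows that $X_j$ contains $v$ and $v+1$ for some $v\in(u-1,u)$. A hole $v+k$ of $X_j$ in $(u,p)$ would give the move $(u+k,v,k)$. Symmetrically, $X_j$ has no hole in $(q,u)$.

(3)$\Rightarrow$(4). Let $x'\in\liet_+$ satisfy $x'\le x$, and let $X'$ be its set of entries. By Lemma \ref{bruhat}(1), $X'$ splits into classes $X_i'\subseteq X_i+\Z$ with $|X'_i|=|X_i|$, and $\sum_{p\in X'}f(p)\le\sum_{p\in X}f(p)$ for every convex function $f$. In particular $X'\subseteq I_1$, which forces $X_1'=X_1$ if $m>1$. Cancel this class from the inequalities and repeat. At the last step, $X_m'$ and $X_m$ have the same size and the same sum, and both lie in a set with at most $|X_m|+1$ elements. Hence $x'=x$.
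\end{proof}

\subsection{The remaining types}

\begin{theorem}\label{othertypes}
A stable fixed point of Borel type with Bruhat minimal positions is very stable. If all simple factors of $G$ have type $A$, the converse holds for all weights. For any other $G$, it fails for some weights on every curve of genus at least two.
\end{theorem}
\begin{proof}
The first assertion follows from Lemma \ref{minimal} and Proposition \ref{localglobal}. The defect is non-negative and additive over simple factors, so the second follows from Theorems \ref{main} and \ref{typeA}. For the third, by Remark \ref{realise}, it suffices to find in each simple type other than $A$ a regular $x$ such that $J(x^+)=0$ and $x^+$ is not Bruhat minimal. We compute $J(x^+)$ in the positive system $\{\beta:\beta(x)>0\}$, using the usual coordinates $\varepsilon_i$.

In the types which are not simply laced, we choose $x$ so that $\Delta_x=\{\pm\gamma\}$ and two non-zero terms of \eqref{defect} cancel. By Lemma \ref{bruhat}(2), a non-zero term rules out Bruhat minimality. Below, $t>0$ and the $t_j$ are small and generic, and only $k=1$ occurs.
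\begin{itemize}
\item Types $B_n$ with $n\ge2$, and $F_4$. Take $x=(1+t,t,t_3,\dots)$, so that $\gamma=\varepsilon_1-\varepsilon_2$. The roots with $\beta(x)>1$ are $\varepsilon_1$, $\varepsilon_1+\varepsilon_2$ and some of the $\varepsilon_1\pm\varepsilon_j$ with $j\ge3$. They contribute $-1$, $1$ and $0$ respectively.
\item Type $C_n$ with $n\ge2$. Take $x=(\frac12+t,\frac12,t_3,\dots)$, so that $\gamma=2\varepsilon_2$. The roots with $\beta(x)>1$ are $\varepsilon_1+\varepsilon_2$ and $2\varepsilon_1$. They contribute $-1$ and $1$.
\item Type $G_2$, with $\beta_1$ short. Take $\beta_1(x)=2t$ and $\beta_2(x)=1-3t$, so that $\gamma=3\beta_1+2\beta_2$ and $\gamma(x)=2$. The roots with $\beta(x)>1$ are $2\beta_1+\beta_2$, $3\beta_1+\beta_2$ and $\gamma$. They contribute $-\frac12$, $\frac12$ and $0$.
\end{itemize}

In types $D_n$ with $n\ge4$, $E_6$, $E_7$ and $E_8$, put $m=n,5,6,8$ respectively, and identify roots with coroots. Then $\Delta$ contains $D_m=\{\pm\varepsilon_i\pm\varepsilon_j\}\subseteq\R^m$, and the projection to $\R^m$ of any other root is $0$ or $(\pm\frac12,\dots,\pm\frac12)$. Let $\Delta_0=\{\varepsilon_i-\varepsilon_j:2\le i\neq j\le m\}$, with Weyl vector
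$$\rho_0=\big(0,\tfrac{m-2}2,\tfrac{m-4}2,\dots,-\tfrac{m-2}2\big).$$
Take $x=\rho_0+\lambda$, where $\lambda$ is a generic vector orthogonal to $\Delta_0$ and close to $\frac74\varepsilon_1$. Then $\Delta_x=\Delta_0$ and $x$ is regular. Write $\bar\beta$ for the projection of $\beta$ to the span of $\Delta_0$. Every root satisfies one of the following:
\begin{itemize}
\item[(a)] $\beta(\rho_0)\in\Z$ and $|\beta(\lambda)|<1$;
\item[(b)] $\bar\beta=\pm\bar\varepsilon_j$ for some $j\ge2$, and $|\beta(\lambda)|<2$.
\end{itemize}
Indeed, (b) holds for $\pm\varepsilon_1\pm\varepsilon_j$, and in type $E_6$ for the roots outside $D_5$ with an odd number of plus signs in positions $2,\dots,5$. All the others satisfy (a).

Let $0<k<\beta(x)$. We claim that the integral weight $\rho_0-k\bar\beta$ of $\Delta_0$ is singular. In case (a) we have $k\le\beta(\rho_0)$, strictly if $\beta\in\Delta_0$, while $|\bar\beta|^2<2$ if $\beta\notin\Delta_0$. Hence
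$$|\rho_0-k\bar\beta|^2-|\rho_0|^2=k\big(k|\bar\beta|^2-2\beta(\rho_0)\big)<0,$$
and an integral weight shorter than $\rho_0$ is singular. In case (b) we may assume by symmetry that $\bar\beta=\bar\varepsilon_j$. Then $\varepsilon_j(\rho_0)-k>-2\ge-\frac m2$, so this number is another of the last $m-1$ coordinates of $\rho_0$. This proves the claim, and so every term of $J(x^+)$ vanishes.

Finally, choose $j\ge2$ with $|\varepsilon_j(\rho_0)|\le\frac12$. The orthogonal roots $\varepsilon_1\pm\varepsilon_j$ both take values greater than $1$ on $x$. Two applications of Lemma \ref{bruhat}(2) give $(x-2\varepsilon_1)^+<x^+$. The vector $x-2\varepsilon_1$ is regular, because $\varepsilon_1$ is orthogonal to $\Delta_0=\Delta_x$. So $x^+$ is not Bruhat minimal.
\end{proof}

\begin{example}
The smallest counterexample can be checked by hand. Let $G=\mathrm{Sp}_4(\C)$ and $x=(\frac12+t,\frac12)$ with $0<t<\frac12$. Reflection in $\{\varepsilon_1+\varepsilon_2=1\}$ gives $(\frac12,\frac12-t)\in\liet_+$, so $x$ is not Bruhat minimal. The cell $U_x$ has the two coordinates $u_{\varepsilon_1+\varepsilon_2,1}$ and $u_{2\varepsilon_1,1}$. At $\kappa=0$ and $a=0$, the equations $f_{2\varepsilon_2,1}$ and $f_{\varepsilon_1+\varepsilon_2,1}$ are non-zero multiples of these coordinates. Hence $Y_x=\{o\}$.
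\end{example}

\end{document}
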